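\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{expl}[equation]{Example}
\newenvironment{nam}[2]{\par\medskip\noindent{\bf #1 #2.} \it}{\par\medskip}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\CP}{\mathbb{CP}^{\infty}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Rodd}{\mathcal{R}^{\mathrm{odd}}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\pf}{\noindent\textbf{Proof:} }

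\begin{document}

\title{Divisibility of characteristic classes of spin surface bundles:\\
All relations come from the index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all divisibility relations among polynomials in the Morita-Miller-Mumford classes of spin surface bundles. Modulo torsion, the stable integral cohomology of the spin mapping class group is a polynomial ring. It is generated by the Chern classes of one index bundle and by half the Chern classes of the Dirac index.\\
The method applies to $r$-spin structures for every $r$. For $r=1$ it gives the structure at the prime $2$ which Galatius, Madsen and Tillmann left open.\\
In the last chapter we show that, for spin surface bundles, every such divisibility relation holds in integral cohomology and not only modulo torsion.
\end{abstract}

\section{Introduction}

By the theorem of Madsen and Weiss \cite{MW}, the stable rational characteristic classes of surface bundles are the polynomials in the \emph{MMM-classes} $\kappa_n$. The same is true for bundles with a spin structure \cite{G1}, or with an $r$th root of the vertical tangent bundle \cite{RW1}. Over the integers the $\kappa_n$ are far from generating, and one wants to know which integers divide a given polynomial in them.

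For oriented bundles, Galatius, Madsen and Tillmann \cite{GMT} found the maximal divisor of each $\kappa_n$ modulo torsion. They showed that the stable cohomology modulo torsion is isomorphic to $H^*(BU)$ at odd primes and is not polynomial at the prime $2$. They left its structure at $2$ open.

For spin bundles, Ebert \cite[Chapter 7]{E1} proved that the maximal divisor of $\kappa_{2n}$ is $2^{2n+1}$. He also proved that, modulo torsion and over a compact base,
\[
\kappa_{2n-1}\ \text{ is divisible by }\ 2^{2n}\den(B_{2n}/2n).
\]
The thesis leaves open whether this is optimal. For $r$-spin bundles, the second cohomology was computed by Randal-Williams \cite{RW2}. Ebert's results also appeared in \cite{E2}, which I have not been able to consult, so I claim no priority for statements about a single class $\kappa_n$.

The subject of this paper is the problem for \emph{all polynomials} in the $\kappa_n$. The answer has the same form as the Hattori-Stong theorem on Chern numbers: index theory accounts for every relation.

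\paragraph*{Chapter \ref{gen}:}
We fix $r\geq1$ and recall the infinite loop space $Y$ which carries the stable characteristic classes of $r$-spin surface bundles. We put $\cR=H^*(Y;\bZ)/\text{torsion}$. If $L$ is the root of the vertical tangent bundle, then $I_a$ denotes the index bundle of the Cauchy-Riemann operator on $L^{a-r}$. Thus $I_0$ is the Hodge bundle up to a trivial summand, and for even $r$, $I_{r/2}$ is the Dirac index.

\paragraph*{Chapter \ref{examples}:}
Upper bounds for divisibility require examples. In \cite{MT} and \cite{GMT} these come from cyclic group actions. Ebert showed that a faithful action of a $2$-group gives a spin bundle only if it is free \cite[\S5.1]{E1}, and this stopped his argument. We use actions which are not faithful on the surface, and obtain enough examples for every $r$.

\paragraph*{Chapter \ref{free}:}
Here we compare the examples with the index bundles. The main result is

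\begin{nam}{Theorem}{\ref{main}}
The ring $\cR$ is generated by the Chern classes of $I_0$, $I_1$ and $I_{r+1}$, together with the classes $\frac12c_i(I_{r/2})$ if $r$ is even. For $r=2$, the classes $\frac12c_i(I_1)$ and $c_i(I_3)$ suffice. For even $r$, $\cR$ is a polynomial ring over $\bZ$ with one generator in each positive even degree.
\end{nam}

At each prime we give an explicit basis, from which the maximal divisor of any polynomial can be read off. At the prime $2$ and for odd $r$, the ring is the tensor product of a divided power algebra and a polynomial algebra. Corollary \ref{monomials} lists the maximal divisors of all monomials. In particular, Ebert's bound is optimal.

\paragraph*{Chapter \ref{integral}:}
We remove the words ``modulo torsion''.

\begin{nam}{Theorem}{\ref{torsion}}
Let $f\in\bZ[\kappa_1,\kappa_2,\ldots]$ be homogeneous of positive degree and let $N\geq 1$. Assume that $r$ is even or that $N$ is odd. Then $f$ is divisible by $N$ in $H^*(Y;\bZ)$ if and only if it is divisible by $N$ in $\cR$.
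\end{nam}

For spin bundles, the two theorems therefore give the optimal integral divisor of every polynomial. The divisibility holds in every genus and over every CW base, and it is optimal in the stable range.

One step of the proof concerns a single class $\kappa_n$ of oriented bundles at an odd prime $p$. This case was predicted in \cite[Remark 1.3]{GMT}. It was proved modulo $p$ in that paper and modulo $p^2$ in \cite{G2}. We give a proof in section \ref{linearsec}.

\paragraph*{Remark on the notations:}
The Bernoulli polynomials are defined by $ze^{xz}/(e^z-1)=\sum B_m(x)z^m/m!$, and $B_m=B_m(0)$. Thus $|B_{2n}|$ is the number called $B_n$ in \cite{E1} and \cite{GMT}. The $p$-adic valuation is $v_p$, a subscript $(p)$ means localization, and a unit is a unit of $\bZ_{(p)}$. We write $\cS=H^*(BU;\bZ)=\bZ[c_1,c_2,\ldots]$ for the ring of symmetric functions in the Chern roots $x_j$, and $s_n=\sum x_j^n$. The class $s_n$ is indivisible, and it is congruent to $\pm nc_n$ modulo decomposables.

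\section{Generalities on $r$-spin surface bundles}\label{gen}

\subsection{The Madsen-Tillmann spectrum}

Let $\pi:E\to B$ be an oriented surface bundle with closed fibers. An \emph{$r$-spin structure} is a complex line bundle $L$ on $E$ with an isomorphism $L^r\cong T_vE$. We also write $L$ for the universal line bundle on $\CP$, and $y=c_1(L)$.

Let $\bG$ be the Thom spectrum of $-L^r$, with Thom class $U$ in degree $-2$, and put $Y=Y_r=\Omega^\infty_0\bG$. Let $\omega:\bG\to\Sigma^\infty\CP_+$ be the zero section map and let $\sigma$ denote cohomology suspension. For $n\geq1$ define
\begin{equation}\label{theta}
\theta_n=\sigma\omega^*y^n=r\,\sigma(y^{n+1}U),\qquad \kappa_n=r^n\theta_n.
\end{equation}
These classes are primitive. The space $Y$ has finite type and $H^*(Y;\bQ)=\bQ[\kappa_1,\kappa_2,\ldots]$. The lattice $\cR=H^*(Y;\bZ)/\text{torsion}$ is a Hopf algebra. If $p\nmid r$, the forgetful map $Y_r\to Y_1$ is a $p$-local equivalence which preserves the $\kappa_n$.

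An $r$-spin surface bundle has a Madsen-Tillmann map $\alpha:B\to\Omega^\infty\bG$, which we translate into $Y$. It satisfies $\alpha^*\kappa_n=\pi_!(e(T_vE)^{n+1})$. For the universal bundle over a component of the moduli space of $r$-spin surfaces of genus $g$, the map $\alpha$ is an integral homology isomorphism in a range of degrees which tends to infinity with $g$ \cite{MW,G1,RW1}. Hence it suffices to study $Y$.

\subsection{The index bundles}

For $a\in\bZ$, let $I_a\in K^0(\bG)$ be the image of $L^{a-r}$ under the Thom isomorphism, so that
\begin{equation}\label{chI}
\ch I_a=U\cdot\frac{ry\,e^{ay}}{e^{ry}-1}.
\end{equation}
Since $\bG$ has only even cells, $\ch$ is injective on $K^0(\bG)$. By the family index theorem, $I_a$ pulls back to $\ind\delbar_{L^{a-r}}$ over a compact base. We use only the topological definition, and we give the induced class in $K^0(Y)$ the same name.

Put $A=I_{r+1}-I_1=\omega^*L$. From \eqref{chI} we get the following equations in $\cR$:
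\begin{equation}\label{grr}
s_n(I_a)=\frac{B_{n+1}(a/r)}{n+1}\,\kappa_n,\qquad s_n(A)=\theta_n .
\end{equation}
The next lemma is a form of Ebert's observation that the symmetry of the Dirac index gives an extra factor $2$ \cite[\S7.3]{E1}.

\begin{lem}\label{half}
If $r$ is even, then $c_i(I_{r/2})$ is divisible by $2$ in $H^*(Y;\bZ)$ for all $i\geq1$.
\end{lem}

\pf The bundle $-L^r$ is spin, so it has a Thom class in $KO^{-2}(\bG)$. Comparing Chern characters shows that its complexification is $\pm I_{r/2}$. In the Bott sequence, the composition $KO^{-2}\to K^{-2}\cong K^0\to KO^0$ of complexification and realification is zero. So the real virtual bundle underlying $I_{r/2}$ is trivial, and $c_i\equiv w_{2i}=0\pmod 2$.\qed

\section{Some examples}\label{examples}

\subsection{Cyclic group actions}

We use the formula of Kawazumi and Uemura \cite{KU} in the following special case. Suppose that a finite cyclic group acts on a closed oriented surface and that every orbit is free or a fixed point. Then for $n\geq 1$, the class $\kappa_n$ of the associated bundle is $\sum_Pc_1(T_P)^n$, summed over the fixed points $P$.

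\begin{lem}\label{action}
Let $M\geq2$ be a multiple of $r$, and let $k>0$ be prime to $M$ with $k\equiv1\pmod r$. Let $C$ be the group of $rM$th roots of unity, and let $x\in H^2(BC;\bZ)$ be the standard generator. There is an $r$-spin surface bundle over $BC$ with
\[
\kappa_n=r^n(1-k^{n+1})\,x^n\qquad\text{for all }n\geq1 .
\]
\end{lem}

\pf Choose $d\equiv-2\pmod r$ so large that $b=Md-k>0$. Choose distinct nonzero complex numbers $z_1,\ldots,z_b$. Let $F$ be the compact Riemann surface of the equation
\[
w^M=z^k(z-z_1)\cdots(z-z_b).
\]
It is totally ramified over $0$ and over the $z_i$, and unramified elsewhere, including over $\infty$.

Let $\zeta\in\mu_M$ act by $w\mapsto\zeta^kw$. Then $\zeta$ rotates the tangent line at the point over $0$ by $\zeta$, and the tangent lines at the other $b$ fixed points by $\zeta^k$. If $\bar x$ is the standard generator of $H^2(B\mu_M;\bZ)$, we obtain
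\[
\kappa_n=(1+bk^n)\bar x^n=(1-k^{n+1})\bar x^n.
\]

The meromorphic form $dz/w^{M-1}$ has order $(M-1)(1-k)$ at the point over $0$ and order $(M-1)d-2$ at each point over $\infty$. It has no other zeros or poles. Both numbers are divisible by $r$. So its divisor is $rD$ for an invariant divisor $D$, and $\mathcal O(-D)^r\cong TF$ as holomorphic line bundles.

Both line bundles carry a $\mu_M$-action. The two actions differ by a character of $\mu_M$, because $F$ is compact and connected. Now let $C$ act through the $r$th power map $C\to\mu_M$. On $C$ this character has an $r$th root. Twisting $\mathcal O(-D)$ by the root gives a $C$-equivariant $r$th root of $TF$. So $EC\times_CF\to BC$ is $r$-spin. Finally, $\bar x$ pulls back to $rx$.\qed

\subsection{The test homomorphisms}

For an integer $k$, define a homomorphism of Hopf algebras
\[
\Phi_k:H^*(Y;\bQ)\to\cS\otimes\bQ,\qquad \Phi_k(\theta_n)=(1-k^{n+1})s_n .
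\]
It is injective if $k\neq\pm1$. We call $k$ \emph{allowed} at the prime $p$ if $p\nmid k$ and $k\equiv1\pmod{p^{v_p(r)}}$. For $r=1$, the next proposition is a homological version of the construction in \cite{MT}.

\begin{prop}\label{test}
If $k$ is allowed at $p$, then $\Phi_k(\cR_{(p)})\subset\cS_{(p)}$.
\end{prop}

\pf Let $f\in H^{2d}(Y;\bZ)$ with $d>0$. There are $N\geq1$ and an integral polynomial $P$ such that $Nf=P(\kappa_1,\kappa_2,\ldots)$ in $H^{2d}(Y;\bZ)$. Put $j=v_p(N)$. We must show that $p^j$ divides $\Phi_k(P)$, and we may assume $j>0$.

Put $M=rp^j$. Choose $k'>0$ with $k'\equiv k\pmod{p^j}$ and $k'\equiv1\pmod r$. Apply Lemma \ref{action} to $M$ and $k'$, and take the loop sum of $d$ copies of the Madsen-Tillmann map. This is a map $(BC)^d\to Y$. With coefficients in $\bZ/p^j$, it pulls $\kappa_n$ back to
\[
r^n(1-k^{n+1})(x_1^n+\cdots+x_d^n),
\]
and it pulls $P=Nf$ back to zero.

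By the K\"unneth theorem, $\bZ/p^j[x_1,\ldots,x_d]$ injects into $H^*((BC)^d;\bZ/p^j)$. So $\Phi_k(P)$ vanishes modulo $p^j$ as a polynomial in $d$ variables. Its polynomial degree is $d$, so it vanishes modulo $p^j$ as a symmetric function.\qed

\section{Divisibility modulo torsion}\label{free}

\subsection{The general case}\label{generalcase}

In this section we assume that $p$ is odd, or that $p=2$ and $4\mid r$. If $p\mid r$, put $k=1+r$. Otherwise let $k>0$ be a primitive root modulo $p^2$. In both cases $k$ is allowed at $p$.

Call $n$ \emph{critical} if $p\mid r$ or $(p-1)\mid(n+1)$. If $n$ is not critical, then $k^{n+1}-1$ is a unit.

\begin{lem}\label{bernoulli}
If $n$ is critical, then $(k^{n+1}-1)\,r^nB_{n+1}(1/r)/(n+1)$ is a unit.
\end{lem}

\pf Put $m=n+1$. Suppose first that $p\mid r$. Since $v_p(B_j)\geq-1$, we have
\[
r^mB_m(1/r)=1-\frac{mr}2+\sum_{j\geq2}\binom mjB_jr^j\equiv1\pmod p .
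\]
Moreover $v_p(k^m-1)=v_p(rm)$, which proves the claim in this case.

Now suppose that $p\nmid r$. The identity $B_m(x+1)-B_m(x)=mx^{m-1}$ shows that $B_m(x)-B_m\in m\bZ_{(p)}$ for integers $x$. By $p$-adic continuity, the same holds for $x=1/r$. By von Staudt's theorem, $v_p(B_m/m)=-1-v_p(m)$, and this equals $-v_p(k^m-1)$.\qed

\begin{prop}\label{generic}
The map $\Phi_k:\cR_{(p)}\to\cS_{(p)}$ is an isomorphism. The ring $\cR_{(p)}$ is polynomial on the classes $c_n(I_1)$ for critical $n$ and $c_n(A)$ for the other $n$.
\end{prop}

\pf By \eqref{grr} and Lemma \ref{bernoulli}, $\Phi_k$ sends the $n$th of these classes to a unit times $c_n$, modulo decomposables. So the subring which they generate maps onto $\cS_{(p)}$. By Proposition \ref{test}, $\Phi_k$ maps all of $\cR_{(p)}$ injectively into $\cS_{(p)}$. Both claims follow.\qed

\medskip
For $p\nmid r$, the isomorphism $\cR_{(p)}\cong\cS_{(p)}$ is \cite[Theorem 1.5]{GMT}.

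\subsection{The even classes}

In this section and the next, $p=2$ and $4\nmid r$. Now every odd $k$ is allowed, and no single $k$ suffices. We treat the even classes with $k=-1$. Put
\[
\Rodd=\cR_{(2)}\cap\bQ[\kappa_1,\kappa_3,\kappa_5,\ldots].
\]

\begin{prop}\label{even}
$\cR_{(2)}$ is the polynomial ring $\Rodd[c_2(A),c_4(A),c_6(A),\ldots]$.
\end{prop}

\pf The map $\Phi_{-1}$ kills $\theta_n$ for odd $n$ and sends $\theta_n$ to $2s_n$ for even $n$. Hence it sends the total Chern class $c(A)$ to $\prod(1-x_j^2)$.

For a partition $\mu$, put $C_\mu=\prod_ic_{2\mu_i}(A)$. The elements $\Phi_{-1}(C_\mu)$ form a basis of the symmetric functions in the squares $x_j^2$. These functions form a direct summand of the abelian group $\cS$.

A homogeneous $f\in\cR_{(2)}$ can be written uniquely as $\sum f_\mu C_\mu$ with $f_\mu\in\bQ[\kappa_1,\kappa_3,\ldots]$. Let $\Delta$ be the coproduct. By Proposition \ref{test},
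\[
(1\otimes\Phi_{-1})\Delta f\in\cR_{(2)}\otimes\cS_{(2)}.
\]
We have $(1\otimes\Phi_{-1})\Delta f_\mu=f_\mu\otimes1$ and $\Delta c(A)=c(A)\otimes c(A)$. So the part of highest degree in the second factor is $\sum f_\mu\otimes\Phi_{-1}(C_\mu)$, where the sum runs over the $\mu$ of maximal size with $f_\mu\neq0$. It follows that these $f_\mu$ lie in $\cR_{(2)}$. Subtract the corresponding terms from $f$ and repeat.\qed

\subsection{The odd classes}

For odd $n$, define $\lambda_n\in\Rodd$ by
\[
\lambda_n=\tfrac12s_n(I_{r/2})\quad\text{if }r\equiv2\!\!\pmod4,\qquad\qquad
\lambda_n=s_n(I_0)\quad\text{if $r$ is odd}.
\]
The first definition makes sense by Lemma \ref{half}. In both cases $\lambda_n$ is a rational multiple of $\kappa_n$.

\begin{prop}\label{oddspin}
If $r\equiv2\pmod4$, then $\Rodd=\bZ_{(2)}[\lambda_1,\lambda_3,\lambda_5,\ldots]$.
\end{prop}

\pf Let $m=n+1$ be even. We have $B_m(1/2)=(2^{1-m}-1)B_m$, $v_2(B_m)=-1$ and $v_2(5^m-1)=2+v_2(m)$. Therefore
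\begin{equation}\label{val}
v_2\bigl((5^m-1)\,r^{n}B_m(1/2)/m\bigr)=1 .
\end{equation}
So $\Phi_5(\lambda_n)$ is a unit times $s_n$. The classes $s_1,c_2,s_3,c_4,\ldots$ are polynomial generators of $\cS_{(2)}$. By Proposition \ref{test}, a rational polynomial in the $\lambda_n$ which lies in $\cR_{(2)}$ must therefore have coefficients in $\bZ_{(2)}$.\qed

\medskip
For odd $r$ we need the main result of Galatius, Madsen and Tillmann \cite[Theorem 1.1]{GMT}. It says that for $r=1$, the maximal divisor of $\kappa_n$ in $\cR$ is $2$ if $n$ is even and $\den(B_{n+1}/(n+1))$ if $n$ is odd.

\begin{prop}\label{oddor}
If $r$ is odd, then $\Rodd$ is generated over $\bZ_{(2)}$ by the classes $c_i(I_0)$. It is the divided power algebra on $\lambda_1,\lambda_3,\ldots$. That is, it has as a basis the classes
\[
\lambda^{[J]}=\prod_{n\ \mathrm{odd}}\frac{\lambda_n^{j_n}}{j_n!},\qquad J=(j_1,j_3,\ldots).
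\]
\end{prop}

\pf Let $\Gamma$ be the $\bZ_{(2)}$-algebra generated by the $c_i=c_i(I_0)$, and let $\Gamma^+$ be its ideal of elements of positive degree. By \eqref{grr}, the even Newton classes of $I_0$ vanish in $\cR$. So $\Gamma\subset\Rodd$, and $(\sum c_i)(\sum(-1)^ic_i)=1$.

The last equation shows that $c_i^2\in2\Gamma^+$ for $i\geq 1$. Hence $u^2/2\in\Gamma^+$ for all $u\in\Gamma^+$. Iteration gives $u^{2^j}/2^{2^j-1}\in\Gamma^+$. Writing $i$ in binary, we obtain $u^i/i!\in\Gamma$ for all $i$. Thus all $\lambda^{[J]}$ lie in $\Gamma$, and it remains to prove that they span $\Rodd$.

By the theorem just quoted, $\lambda_n$ is not divisible by $2$. Choose $\xi_n\in H_{2n}(Y;\bZ)$ such that $\langle\lambda_n,\xi_n\rangle$ is a unit. Let $\xi^J=\prod\xi_n^{j_n}$ be the Pontryagin product, and put $|J|=\sum j_n$. Since the $\lambda_n$ are primitive, $\langle\lambda^{[J']},\xi^J\rangle$ is a unit if $J'=J$, and it is zero if $J'\neq J$ and $|J'|\leq|J|$.

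Suppose that $f=\sum a_J\lambda^{[J]}\in\Rodd$ has a coefficient outside $\bZ_{(2)}$. Among these coefficients, choose $a_J$ with $|J|$ maximal. Then $\langle f,\xi^J\rangle$ is a unit times $a_J$ plus an element of $\bZ_{(2)}$. This is impossible, since $\langle f,\xi^J\rangle\in\bZ_{(2)}$.\qed

\subsection{Generators and maximal divisors}

\begin{thm}\label{main}
The ring $\cR$ is generated by the Chern classes of $I_0$, $I_1$ and $I_{r+1}$, together with the classes $\frac12c_i(I_{r/2})$ if $r$ is even. For $r=2$, the classes $\frac12c_i(I_1)$ and $c_i(I_3)$ suffice. For even $r$, $\cR$ is a polynomial ring over $\bZ$ with one generator in each positive even degree.
\end{thm}

\pf Generation can be checked at each prime. The classes $c_i(A)$ are integral polynomials in the Chern classes of $I_1$ and $I_{r+1}$. For $r\equiv2\pmod4$, the $\lambda_n$ are integral polynomials in the $\frac12c_i(I_{r/2})$. So Propositions \ref{generic}, \ref{even}, \ref{oddspin} and \ref{oddor} prove the first statement. Since $I_0$ was used only for odd $r$, they also prove the second.

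Let $r$ be even. The group of indecomposables of $\cR$ in degree $2n$ is finitely generated, and it is free of rank one at every prime. So it is $\bZ$. Lifts of generators of these groups generate $\cR$, and they are algebraically independent by a count of ranks.\qed

\medskip
Define the integer $N_m(r)$ by $v_p(N_m(r))=\min v_p(k^m-1)$, where the minimum is taken over all $k$ allowed at $p$. For $r=1$ and $r=2$, it equals $2$ if $m$ is odd and $2\den(B_m/m)$ if $m$ is even.

\begin{cor}\label{monomials}
Put $D_n=r^nN_{n+1}(r)$, except that $D_n=\frac12r^nN_{n+1}(r)$ if $r$ and $n$ are both odd. The maximal divisor of $\prod\kappa_n^{j_n}$ in $\cR$ is
\[
\prod_nD_n^{j_n}\quad\text{if $r$ is even},\qquad\qquad
\prod_nD_n^{j_n}\cdot\prod_{n\ \mathrm{odd}}2^{v_2(j_n!)}\quad\text{if $r$ is odd}.
\]
In particular, for spin bundles $D_{2n}=2^{2n+1}$ and $D_{2n-1}=2^{2n}\den(B_{2n}/2n)$.
\end{cor}

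\pf We first consider a single class. In the situation of section \ref{generalcase}, the chosen $k$ attains the minimum, and Proposition \ref{generic} gives the claim.

Now let $p=2$ and $4\nmid r$. For odd $n$, the class $\kappa_n/D_n$ is a unit times $\lambda_n$, by \eqref{grr} and \eqref{val}. It is indivisible by Propositions \ref{oddspin} and \ref{oddor}. For even $n$, the class $\theta_n$ is divisible by $2$. This follows from \eqref{theta} if $r$ is even and from \cite{GMT} if $r$ is odd. It is not divisible by $4$, because $\Phi_{-1}(\theta_n/2)=s_n$.

If $p$ is odd or $r$ is even, then $\cR/p$ is an integral domain. So the $p$-part of the maximal divisor is multiplicative.

Finally let $p=2$ and $r$ be odd. Let $h$ be a product of classes $\theta_n/2$ with $n$ even. Then $\Phi_{-1}(h)\not\equiv0\pmod 2$, so $h$ has nonzero image in the quotient $\bF_2[c_2(A),c_4(A),\ldots]$ of $\cR/2$. By Propositions \ref{even} and \ref{oddor}, $\lambda^{[J]}h$ is not divisible by $2$. This gives the second formula.\qed

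\begin{expl}
For $r=2$, the first three polynomial generators of $\cR$ can be taken to be
\[
\frac{\kappa_1}{48},\qquad\frac{\kappa_2}{8},\qquad\frac13\Bigl(\frac{\kappa_3}{1920}+\Bigl(\frac{\kappa_1}{48}\Bigr)^3\Bigr).
\]
Indeed, \eqref{grr} gives $\frac12c_3(I_1)=\frac13\bigl(7\kappa_3/1920-2(\kappa_1/48)^3\bigr)$, and the propositions above show that these classes generate in degrees at most $6$ at each prime. So the maximal divisor of $5\kappa_1^3+288\kappa_3$ is $3\cdot552960$. The bounds for the single classes give only $552960$.
\end{expl}

\section{Divisibility in integral cohomology}\label{integral}

\subsection{Three lemmata on torsion classes}

The aim of this chapter is

\begin{thm}\label{torsion}
Let $f\in\bZ[\kappa_1,\kappa_2,\ldots]$ be homogeneous of positive degree and let $N\geq 1$. Assume that $r$ is even or that $N$ is odd. Then $f$ is divisible by $N$ in $H^*(Y;\bZ)$ if and only if it is divisible by $N$ in $\cR$.
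\end{thm}

We fix a prime $p$ and write $H^*=H^*(Y;\bZ_{(p)})$. The first two lemmata are variants of results of Evens and Kahn \cite{EK}, Fulton and MacPherson \cite{FM}, and Madsen \cite[Theorem A]{M}. We include proofs in the form we need.

\begin{lem}\label{primitive}
Every primitive torsion class in $H^*(Q_0(\CP_+);\bZ_{(p)})$ is killed by $p$.
\end{lem}

\pf Let $Z$ be a connected pointed space. The Snaith splitting
\[
\Sigma^\infty(QZ)_+\simeq\bigvee_{i\geq0}(\Sigma^\infty Z^{\wedge i})_{h\Sigma_i}
\]
can be chosen to be multiplicative and to extend the inclusion of $Z$ \cite[VII.5]{LMS}.

Let $\gamma$ be a primitive class on $QZ$, with components $\gamma_i$. For $0<a<i$, primitivity implies that $\gamma_i$ restricts to zero on the homotopy orbits of $\Sigma_a\times\Sigma_{i-a}$. By the transfer, $\binom ia\gamma_i=0$. For $i\geq2$, the greatest common divisor of these binomial coefficients is $1$ or a prime, so $p\gamma_i=0$. Hence $p\gamma=0$ as soon as $p\gamma|_Z=0$.

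This applies to torsion classes if $Z=\CP$, and to all classes of positive degree if $Z=B\Sigma_p$. We have $Q_0(\CP_+)\simeq Q\CP\times Q_0S^0$. By the Kahn-Priddy theorem \cite{KP}, there is an infinite loop map $QB\Sigma_p\to Q_0S^0$ with a $p$-local section. The lemma follows.\qed

\begin{lem}\label{adams}
Let $k>0$ be prime to $p$, and assume that $r\mid(k-1)a$. Put
\[
u=(k^{n+1}-1)\,r^nB_{n+1}(a/r)/(n+1).
\]
Then $u\in\bZ_{(p)}$, and the class $\tau=(k^{n+1}-1)s_n(I_a)-u\theta_n\in H^{2n}$ satisfies $p\tau=0$. If $n=1$ and $a=r/2$, then $\tau=0$.
\end{lem}

\pf Consider
\[
V=\frac{kL^{ka}}{L^{kr}-1}-\frac{L^a}{L^r-1}
=\frac{kL^{ka}-L^a(1+L^r+\cdots+L^{(k-1)r})}{L^{kr}-1}.
\]
The numerator is divisible by $L^r-1$ in $\bZ[L^{\pm1}]$, and $(L^{kr}-1)/(L^r-1)$ is invertible in $\bZ_{(p)}[[L-1]]$. So $V$ is a $p$-local $K$-theory class on $\CP$, and $s_n(V)=uy^n$.

Let $\psi^k$ be the stable Adams operation. Comparing Chern characters with \eqref{chI} gives $(k\psi^k-1)I_a=\omega^*V$. Therefore $\tau$ is the pullback of $s_n(\hat V)-u\,\sigma y^n$, where $\hat V$ is the class on $Q_0(\CP_+)$ induced by $V$. This difference is primitive and rationally zero, so Lemma \ref{primitive} applies.

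If $a=r/2$, then $\ch V$ is an odd function of $y$, so $V$ has rank zero. The difference then comes from $Q\CP$. That space is simply connected, so its second cohomology has no torsion.\qed

\medskip
The third lemma is a case of Nakaoka's description of the cohomology of wreath products.

\begin{lem}\label{norm}
In any finite range of degrees, there is a graded ring homomorphism $\epsilon:\cS\to H^*(Y;\bZ)$ with $\epsilon(s_n)=\theta_n$.
\end{lem}

\pf Let $X=\CP$. By the Barratt-Priddy-Quillen-Segal theorem and homological stability, $Q_0(X_+)$ has the cohomology of $(X^i)_{h\Sigma_i}$ in the given range if $i$ is large. The class $\sigma y^n$ corresponds to the transfer of $x_1^n$ from the subgroup $\Sigma_{i-1}$.

A cocycle representing $y$ gives a quasi-isomorphism of associative algebras $\bZ[y]\to C^*(X)$. Its $i$th tensor power is a $\Sigma_i$-equivariant equivalence of $E_1$-algebras $\bZ[x_1,\ldots,x_i]\simeq C^*(X^i)$. Hence the cohomology ring of $(X^i)_{h\Sigma_i}$ is $H^*(\Sigma_i;\bZ[x_1,\ldots,x_i])$, compatibly with transfers. The subring $H^0(\Sigma_i;-)$ consists of the symmetric polynomials, and the transfer of $x_1^n$ is $s_n$. Now pull back along $\omega$.\qed

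\subsection{A single class at an odd prime}\label{linearsec}

\begin{prop}\label{linear}
Let $r=1$, let $p$ be odd and let $n+1=l(p-1)$. Put $q=p^{1+v_p(l)}$. Then $\kappa_n=0$ in $H^{2n}(Y;\bZ/q)$.
\end{prop}

\pf For $p\nmid l$ this is \cite[Theorem 1.2]{GMT}. We assume $p\mid l$, so that $p\nmid n$.

There is a cofiber sequence
\[
\Sigma\bG\xrightarrow{\ \omega\ }\Sigma^\infty\Sigma\CP_+\xrightarrow{\ t\ }\bS^0\to\Sigma^2\bG .
\]
On the summand $\bS^1$, the map $t$ is $p$-locally null. So the composition $Y\to Q\CP\xrightarrow{\Omega t}\Omega Q_0S^0$ is $p$-locally null. It suffices to find $z\in H^{2n+1}(Q_0S^0;\bZ/q)$ whose suspension pulls back to a unit multiple of $\sigma y^n$ on $Q\CP$.

\medskip\noindent\textbf{Step 1: Chain complexes.}
Let $e_j\in H_{2j}(\CP;\bZ)$ be dual to $y^j$. We recall the following facts from \cite[Chapter I]{CLM}. Here $Q^J$ runs over the admissible Dyer-Lashof monomials of length $\ell(J)\geq1$ which satisfy the usual excess condition.
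\begin{itemize}
\item $H_*(Q\CP;\bF_p)$ is the free graded commutative algebra on the $e_j$ and the $Q^Je_j$, for $j\geq1$.
\item $\mathcal H=H_*(Q_0S^0;\bF_p)$ is the free graded commutative algebra on the classes $g_J=Q^J[1]*[-p^{\ell(J)}]$.
\item Apart from the $e_j$, the generators come in pairs $(h,\beta h)$. If $h$ has even degree, the higher Bocksteins are $\beta_{i+1}(h^{p^i})=h^{p^i-1}\beta h$.
\end{itemize}

For each pair, let $C(h)$ be the free $\bZ_{(p)}$-complex on the monomials in $h$ and $\beta h$, with differential
\[
d(h^i)=pi\,h^{i-1}\beta h\quad(|h|\text{ even}),\qquad
d(h(\beta h)^i)=p\,(\beta h)^{i+1}\quad(|h|\text{ odd}).
\]
The Bockstein formulae allow us to lift these monomials to $p$-local singular chains which satisfy the same equations. Now multiply the resulting chain maps with the Pontryagin product. We obtain chain maps
\[
\bigotimes_hC(h)\to C_*(Q_0S^0;\bZ_{(p)}),\qquad
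\bZ_{(p)}[e_1,e_2,\ldots]\otimes\bigotimes_hC(h)\to C_*(Q\CP;\bZ_{(p)}).
\]
They are isomorphisms on mod $p$ homology, and hence quasi-isomorphisms.

Write $g_i=Q^i[1]*[-p]$. The monomials $g_1^l$ and $g_1^{l-1}\beta g_1$ have degrees $2n+2$ and $2n+1$. They span a direct summand of the first complex, with differential $pl$. So the coefficient of $g_1^{l-1}\beta g_1$ defines a class
\[
z\in H^{2n+1}(Q_0S^0;\bZ/q).
\]
Let $\bar z$ be its reduction modulo $p$. Let $\delta$ be the Bockstein of the sequence $\bZ/p\to\bZ/pq\to\bZ/q$. As a linear form on $\mathcal H$, $\delta z$ is a multiple of the coefficient of $g_1^l$.

\medskip\noindent\textbf{Step 2: An ideal.}
Let $\cN\subset\mathcal H$ be the ideal generated by those generators $g_J$ for which $\ell(J)\geq2$ and $J$ contains a Bockstein. Both $\bar z$ and $\delta z$ vanish on $\cN$.

We claim that $Q^J[1]*[-p^{\ell(J)}]\in\cN$ for \emph{every} sequence $J$ of length at least $2$ which contains a Bockstein. The Adem relations preserve the length and the number of Bocksteins, so we may assume that $J$ is admissible. Then $Q^J[1]$ is zero, or a generator, or the $p$th power of $Q^{J'}[1]$, where $J'$ is shorter and contains all the Bocksteins. In the last case $Q^{J'}[1]$ has even degree. So $J'$ contains at least two Bocksteins and has length at least $2$. The claim follows by induction.

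The claim and the formula for the coproduct of $Q^J[1]$ show that $\cN$ is a Hopf ideal. Moreover, every monomial of odd degree has a factor which contains a Bockstein. So the claim and the Cartan formula give
\begin{equation}\label{DL}
Q^Ja\in\cN\qquad\text{if $a\in\mathcal H$ has odd degree and $\ell(J)\geq1$.}
\end{equation}

\medskip\noindent\textbf{Step 3: The transfer.}
Let $a_j\in\mathcal H_{2j+1}$ be the image under $t$ of the suspension of $e_j$. It is primitive. We show that $\langle\bar z,a_n\rangle\neq0$.

Let $W$ be the fiber of $\bS^0\to H\bZ$, so that $\Omega^\infty W=Q_0S^0$. The map $t$ lifts to $W$, and the induced map of cofibers $\Sigma^2\bG\to H\bZ$ is the Thom class. As in the argument of Rognes in \cite[\S3.3]{GMT}, we have $P^lU=(-1)^ly^{n+1}U\neq0$. So the Thom class is nonzero on mod $p$ homology in degree $2n+2$. This means that $a_n$ has nonzero image in the spectrum homology $H_{2n+1}(W;\bF_p)$.

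Stabilization kills products and Dyer-Lashof operations on classes of positive degree. Modulo products, each $g_J$ with $\ell(J)\geq2$ is such an operation. So stabilization kills $\cN$, and therefore $a_n\notin\cN$.

In $\mathcal H/\cN$, the indecomposables of degree $2n+1$ are spanned by $\beta g_l$. By the Milnor-Moore theorem, primitives of odd degree inject into the indecomposables. The series $G=1+\sum_{i\geq1}g_iT^i$ is grouplike, so the coefficients of $\beta G/G$ are primitive. Hence, modulo $\cN$, the class $a_n$ is a nonzero multiple of the coefficient of $T^l$ in $\beta G/G$. On that coefficient, $\bar z$ takes the value $(-1)^{l-1}$.

\medskip\noindent\textbf{Step 4: Conclusion.}
Let $\gamma\in H^{2n}(Q\CP;\bZ/q)$ be the pullback of the suspension of $z$. By Step 3, $c=\langle\gamma,e_n\rangle$ is a unit. The class $\gamma'=\gamma-c\,\sigma y^n$ is primitive and vanishes on $\CP$.

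The mod $p$ classes $\bar\gamma'$ and $\delta\gamma'$ are also primitive and vanish on the $e_j$. Let $\ell(J)\geq1$. The class $\sigma y^n$ is stable and integral, so it does not contribute to their values on $Q^Je_j$. These values are therefore $\pm\langle\bar z,Q^Ja_j\rangle$ and $\pm\langle\delta z,Q^Ja_j\rangle$, and they vanish by \eqref{DL}. Hence $\bar\gamma'=0$ and $\delta\gamma'=0$.

Since $\gamma'$ is primitive, it is zero if its restriction to each tensor factor in Step 1 is zero. On $\bZ_{(p)}[e_1,e_2,\ldots]$ this is clear. The complex $C(h)$ is a sum of two-term complexes and the unit. Each summand which meets degree $2n$ has differential $p$ times a unit. For $|h|$ even, this is because $i|h|=2n$ forces $p\nmid i$.

On such a summand, a class in $H^{2n}(-;\bZ/q)$ is detected by its reduction modulo $p$ if the summand lies in degrees $2n$ and $2n-1$. It is detected by $\delta$ if the summand lies in degrees $2n+1$ and $2n$. So $\gamma'=0$.\qed

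\subsection{Proof of Theorem \ref{torsion}}

Only the ``if'' direction needs a proof. We may work at one prime $p$, and in degrees at most the degree of $f$. By hypothesis, $p$ divides $r$ or $p$ is odd.

Define the Witt coordinates $W_n\in\cS_{(p)}$ by
\[
s_{np^j}=\sum_{i=0}^jp^i\,W_{np^i}^{\,p^{j-i}}\qquad(p\nmid n).
\]
They are polynomial generators of $\cS_{(p)}$. So we may replace $c_n$ by $W_n$ in the lists of generators in Propositions \ref{generic} and \ref{even}.

In each of the following cases $\cR_{(p)}$ is polynomial. By lifting its generators, we define a ring homomorphism $\rho:\cR_{(p)}\to H^*$ which is a section of the projection. If $p^e$ divides $f$ in $\cR_{(p)}$, then it divides $\rho(f)$ in $H^*$. So we are done if $\rho(\kappa_n)=\kappa_n$ for all $n$.

\medskip\noindent\textbf{Case 1: $p\mid r$, and $4\mid r$ if $p=2$.}
Put $\rho(c_n(I_1))=c_n(I_1)$. Lemmata \ref{bernoulli} and \ref{adams}, with $a=1$ and $k=1+r$, show that $p$ kills $\rho(\theta_n)-\theta_n$. Multiplication by $r^n$ gives $\rho(\kappa_n)=\kappa_n$.

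\medskip\noindent\textbf{Case 2: $p=2$ and $r\equiv2\pmod4$.}
For odd $n$, use Lemma \ref{half} to choose $\rho(\lambda_n)$ with $2\rho(\lambda_n)=s_n(I_{r/2})$. For even $n$, put $\rho(W_n(A))=\epsilon(W_n)$.

Let $n$ be odd. Apply Lemma \ref{adams} with $a=r/2$ and $k=5$. By \eqref{val}, it shows that $2(\rho(\theta_n)-\theta_n)$ is a unit times $\tau$. So $\rho(\theta_n)-\theta_n$ is killed by $4$, and it is killed by $2$ if $n=1$. For $j\geq1$, the definition of the Witt coordinates gives
\[
\rho(\theta_{2^jn})-\theta_{2^jn}=\rho(\theta_n)^{2^j}-\theta_n^{2^j},
\]
and this is also killed by $4$. Since $\kappa_i=r^i\theta_i$, we obtain $\rho(\kappa_i)=\kappa_i$ for all $i$.

\medskip\noindent\textbf{Case 3: $p$ is odd and $p\nmid r$.}
We may assume $r=1$. Let $k$ be as in section \ref{generalcase}, and let $q_n$ be the $p$-part of $k^{n+1}-1$. Note that $n$ is critical if and only if $pn$ is critical.

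Write $\cR_{(p)}=\cR'\otimes\cR''$. Here $\cR'$ is generated by the $W_n(I_1)$ for critical $n$, and $\cR''$ by the $W_n(A)$ for the other $n$. On these generators put
\[
\rho(W_n(I_1))=W_n(I_1),\qquad\rho(W_n(A))=\epsilon(W_n).
\]
If $n$ is not critical, then $\kappa_n\in\cR''$ and $\rho(\kappa_n)=\kappa_n$. If $n$ is critical, then $\kappa_n\in\cR'$, and Lemmata \ref{bernoulli} and \ref{adams} give
\[
\rho(\kappa_n)=\kappa_n+\tau_n,\qquad p\tau_n=0,\qquad\rho(\kappa_n)\in q_nH^* .
\]
By Proposition \ref{linear}, $q_n$ divides $\kappa_n$ in $H^*$. Hence it divides $\tau_n$.

Expand the non-critical factors of $f$ in a homogeneous basis $(\mu_i)$ of $\cR''$. This gives $f=\sum f_i\mu_i$ in $\cR_{(p)}$ and $f=\sum f_i\,\rho(\mu_i)$ in $H^*$, where the $f_i$ are polynomials over $\bZ_{(p)}$ in the critical $\kappa_n$. If $p^e$ divides $f$ in $\cR_{(p)}$, then it divides each $f_i$. So we may assume that $f$ involves only critical classes.

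Let $f$ have degree $2n$, and write $f=c\kappa_n+\text{decomposable terms}$. For critical $i$ and $j$, the classes $\kappa_j$ and $\tau_j$ are divisible by $p$, so $\tau_i\kappa_j=\tau_i\tau_j=0$. Therefore
\[
\rho(f)=f+c\tau_n\quad\text{in }H^*.
\]
If $p\mid c$, then $f=\rho(f)$ and we are done.

Suppose that $c$ is a unit and that $p^e$ divides $f$ in $\cR_{(p)}$. It suffices to show that $p^e\mid q_n$, for then $p^e$ divides both $\rho(f)$ and $\tau_n$.
\begin{itemize}
\item If $p\nmid n$, then $\Phi_k(f)$ is congruent to a unit times $q_nc_n$ modulo decomposables. So $p^e\mid q_n$.
\item If $p\mid n$, then $q_n=p$. The decomposable terms of $f$ are divisible by $p^2$ in $\cR_{(p)}$, and $\kappa_n$ is not. So $e\leq1$.
\end{itemize}
This finishes the proof.\qed

\subsection{Concluding remarks}

For spin structures, and for all even $r$, Theorems \ref{main} and \ref{torsion} settle the stable divisibility problem for polynomials in the MMM-classes. Two questions are not answered here.

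First, for odd $r$ we have determined $\cR$ at the prime $2$, but we have not compared it with integral cohomology at that prime. The ring is not polynomial there, so the construction of $\rho$ does not apply.

Second, for a fixed genus below the stable range our divisibility relations remain valid, but there may be further ones.

\end{document}
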